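\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbb H}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}
\allowdisplaybreaks

\begin{document}
\title[Prescribed singular sets in $\Hn$]{Perimeter minimizers in Heisenberg groups with prescribed fractal singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ and every closed set $K\subset\R$ we construct a minimizer of the standard horizontal perimeter, in a cylinder of the Heisenberg group $\Hn$, whose singular set is exactly $K\times\R^{n-1}$. Hence the set where a minimizing boundary fails to be an intrinsic Lipschitz graph can have any Hausdorff dimension in $[n-1,n]$. The metric is not perturbed.
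\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intrinsic regular and intrinsic Lipschitz graphs are the hypersurfaces on which geometric measure theory in the Heisenberg groups $\Hn$ is built \cite{FSS}. Bigolin, Caravenna and Serra Cassano \cite{BCS} identified the latter with the continuous solutions of a Burgers-type system, which they studied by straightening its characteristics. A principal aim of this theory is to describe the boundaries that minimize the horizontal perimeter. Here we ask what the \emph{singular set} of a minimizer can look like, that is, the set of points near which the boundary is not such a graph.

The known structure results suggest rigidity. For a minimal graph of class $\mathrm C^2$ over the horizontal variables, the singular points are the characteristic ones. In $\h^1$ they are isolated or fill $\mathrm C^1$ curves, by Cheng, Hwang, Malchiodi and Yang \cite{CHMY1}; see \cite{CHMY2} for $\mathrm C^1$ graphs. In $\Hn$ they form a set of Euclidean dimension at most $n$ \cite{CHY}. Without minimality, characteristic sets can be very irregular \cite{Ba}.

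In Riemannian geometry, Almgren asked whether the singular set of an area minimizer can be a Cantor set of fractional dimension. Simon \cite{Si} built stable minimal hypersurfaces with an arbitrary closed singular set, and Liu \cite{L2} showed that they can be taken to be minimizing; for higher codimension see \cite{L1}. In these works a smooth ambient metric is designed to fit the surface. In $\Hn$ the metric is fixed, homogeneous and real analytic. We show that fractal singular sets occur all the same, in every $\Hn$ with $n\geq 2$.

Points of $\Hn$ are written $(x,y,t)\in\R^n\times\R^n\times\R$. Definitions are in Section~\ref{S:eq}.

\begin{theorem}\label{T:main}
Let $n\ge2$ and let $K\subset\R$ be closed. There is a function $u=u(x,y_1)$ of class $\mathrm C^{1,1}$ such that
\begin{equation}\label{E:E}
E=\{t+\tfrac12x\cdot y+u(x,y_1)>0\}
\end{equation}
minimizes the horizontal perimeter in $\Omega=\{|x|<1/2\}$, and
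\[
\Sing E=\{(0,y,0):\ y\in K\times\R^{n-1}\}.
\]
Outside this set $\partial E$ is a noncharacteristic $\mathrm C^\infty$ hypersurface. At each point of this set the unique tangent cone of $E$ is $E_0=\{t+\frac12x\cdot y>0\}$, and $\partial E$ is not an intrinsic Lipschitz graph in any neighbourhood of the point.
\end{theorem}

On the subgroup $\{x=0,t=0\}$ the Carnot--Carath\'eodory distance is the Euclidean one. Taking for $K$ a point, a Cantor set or a half-line, we obtain the following.

\begin{corollary}
Let $n\ge2$. Every number in $[n-1,n]$ is the Hausdorff dimension of the singular set of a perimeter minimizer in an open subset of $\Hn$. The singular set can also be a nowhere dense subset of positive measure of an $n$-plane, or a closed half of an $n$-plane.
\end{corollary}

The singularities in Theorem~\ref{T:main} are those of the intrinsic geometry: from the Euclidean viewpoint $\partial E$ is a $\mathrm C^{1,1}$ graph. We do not claim that $E$ extends to an entire minimizer, nor that every closed subset of $\R^n$ occurs.

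\begin{example}\rm
The two extreme cases are known. For $K=\R$ one takes $u=0$. For $K=\emptyset$ one takes $u=\rho^2U(x/\rho)$, where $\rho>0$ and $U$ is the counterexample to the Bernstein problem found by Giovannardi and Verzellesi \cite{GV}.
\end{example}

\paragraph{\bf Outline of the proof}
As Simon does with the smoothings of a cone \cite{Si}, we let the scale $\rho$ depend on $y_1$ and vanish to infinite order on $K$. The resulting error must be removed without changing the metric and without reopening the surface over $K$.

The linearized operator at $E_0$ resembles that of Baouendi and Goulaouic \cite{BG}: there are solutions of frequency $k$ in $y_1$ which grow only like $\exp(C\sqrt{|k||x|})$. We deduce that every source of Gevrey class $2$ in $y_1$, with a large enough radius, is produced by a function vanishing to third order on $\{x=0\}$. This class contains cutoff functions. The nonlinear equation loses derivatives, because its degenerate direction depends on the unknown. We remove the loss by straightening the characteristics, in the spirit of the Lagrangian parameterisations of \cite{BCS}.

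The functions so obtained cannot describe the regions $|x|\approx\rho$. These require a second correction $z$, which has to be flat over $K$. We force this by adding a strong smoothing damping term $\Pi z$ to the equation for $z$, and by an estimate of Agmon type \cite{Ag}. Since $\Pi z$ is of Gevrey class, the first construction cancels it exactly. A degree argument solves the coupled problem.

\paragraph{\bf Outline of the paper}
Section~\ref{S:eq} reduces the theorem to a PDE and gives an interior estimate. Section~\ref{S:U} determines the behaviour of $U$ at infinity. Section~\ref{S:lag} solves the equation in a Gevrey class. Section~\ref{S:proof} contains the construction.

\section{The Minimal Surface Equation in the Heisenberg Group}\label{S:eq}

{\bf The group and its perimeter.}
The product in $\Hn$ is
\[
(x,y,t)\cdot(\tilde x,\tilde y,\tilde t)=\big(x+\tilde x,\,y+\tilde y,\,t+\tilde t+\tfrac12(x\cdot\tilde y-y\cdot\tilde x)\big),
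\]
and the dilations are $(x,y,t)\mapsto(sx,sy,s^2t)$. The left invariant fields $X_j=\partial_{x_j}-\frac12y_j\partial_t$ and $Y_j=\partial_{y_j}+\frac12x_j\partial_t$ are declared orthonormal, and they form the horizontal gradient $\nabla_\h$. The horizontal perimeter $P_\h(E;\cdot)$ is the total variation of $\nabla_\h1_E$. A hypersurface is $\h$-regular if it is locally a level set of a continuous function whose horizontal gradient is continuous and nonzero.

\begin{definition}
A set $E$ minimizes the perimeter in $\Omega$ if $P_\h(E;O)\le P_\h(E';O)$ whenever $O$ is open and $E\triangle E'\Subset O\Subset\Omega$. Its singular set $\Sing E$ consists of the points of $\partial E\cap\Omega$ near which $\partial E$ is not $\h$-regular.
\end{definition}

\begin{notation}\rm
From now on, as an argument of a function, $y$ stands for the real variable $y_1$. We put $x=(x_1,x')$, $r=|x|$ and $\theta=(\theta_1,\theta')=x/r$, and $B_s=\{r<s\}\subset\R^n$. The symbols $\nabla,\Delta$ act on $x$, while $D$ acts on all $n+1$ variables. A function is \emph{symmetric} if it is odd in $x_1$ and invariant under orthogonal maps of $x'$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $n$ and on the order of the derivatives involved, unless otherwise stated.
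\end{notation}

{\bf Reduction to a PDE.}
The horizontal gradient of the function in \eqref{E:E} is $N=(\nabla u,\,x+u_ye_1)\in\R^{2n}$. Let $\hat N=(\nabla u,\,x_1+u_y)$ be its first $n+1$ components. Given a smooth function $\mu(x)\ge0$, set
\[
F=(|N|^2+\mu^2)^{1/2},\qquad \M_\mu(u)=\dv(\hat N/F),\qquad G=I-F^{-2}\hat N\otimes\hat N .
\]
Then $\M:=\M_0$ is the horizontal mean curvature, and $\M_\mu$ is its Riemannian approximation. We have $G\ge F^{-2}(|x'|^2+\mu^2)I$. The linearization of $\M_\mu$ is $\dv(F^{-1}GD\,\cdot)$, and $\M_\mu$ preserves symmetric functions when $\mu$ is radial.

\begin{lemma}\label{L:red}
Let $u\in\mathrm C^{1,1}(B_{1/2}\times\R)$. Assume that outside $\{0\}\times K$ the function $u$ is smooth, $N\ne0$ and $\M(u)=0$. Assume also that $u=O(|(x,y-y_0)|^3)$ at each point $(0,y_0)$ with $y_0\in K$. Then the conclusions of Theorem~\ref{T:main} hold.
\end{lemma}

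\begin{proof}
Minimality follows by calibration, as in \cite{BSV,CHY}. Regard $\nu=N/|N|$ as a field on $B_{1/2}\times\R^n$. It is bounded, and divergence free outside a subspace of codimension $n\ge2$. Hence it is divergence free in distributions. Its mollifications $\nu_i$ define smooth horizontal fields, independent of $t$, with zero divergence and length at most one. They converge $P_\h(E;\cdot)$-a.e.\ to the horizontal normal $\nu$. For a competitor $E'$,
\[
P_\h(E';O)\ge\int_O\nu_i\cdot\nabla_\h1_{E'}=\int_O\nu_i\cdot\nabla_\h1_E\longrightarrow P_\h(E;O).
\]

Where $N\neq0$ the boundary is smooth and noncharacteristic, hence $\h$-regular. The function $t+\frac12x\cdot y$ is invariant under left translations by $\{x=0,t=0\}$, so at the remaining points the blow-ups of $E$ converge to $E_0$. Suppose that $\partial E$ were $\h$-regular, or an intrinsic Lipschitz graph, near such a point. By the cone condition, for some horizontal vector $V$ the point $\exp V$ would be interior to $E_0$, and $\exp(-V)$ exterior. This is impossible, because $E_0$ is invariant under $(x,y,t)\mapsto(-x,-y,t)$.
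\end{proof}

{\bf Parameterised graphs.}
We shall describe $u$ by two functions $v,S$ of $(x,\s)$:
\begin{equation}\label{E:par}
u(x,\s+S(x,\s))=v(x,\s),\qquad J:=1+S_\s>0 .
\end{equation}
Then $q:=u_y=v_\s/J$ and $p:=\nabla u=\nabla v-q\nabla S$. Regard $G$ as a form on covectors, with components $G^{ab}$ in the coordinates $(x,\s)$. Differentiating \eqref{E:par} twice we get, for $\mu=0$,
\begin{equation}\label{E:nondiv}
F\M(u)=G^{ab}(v_{ab}-qS_{ab})-F^{-2}\,p\cdot(x+qe_1).
\end{equation}
Put $\Gamma=\nabla v+x_1\nabla S$. In the coordinates $(x,y)$ we have $Jd\s=(-\nabla S,1)$ and $\hat N=(x_1+q)Jd\s+(\Gamma,0)$. Thus, for every $\mu$ and every covector $\alpha$,
\begin{equation}\label{E:G}
\begin{gathered}
F^2G(\alpha,d\s)=(|x'|^2+\mu^2)\,\alpha\cdot d\s+\langle\hat N\wedge\alpha,\hat N\wedge d\s\rangle,\\
\hat N\wedge d\s=(\Gamma,0)\wedge d\s .
\end{gathered}
\end{equation}

{\bf An interior estimate.}
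The next lemma needs no lower bound on $\mu$. It uses the classical energy method for degenerate elliptic equations; compare \cite{OR}.

\begin{lemma}\label{L:reg}
Let $u\in\mathrm C^{l+2}$ solve $\M_\mu(u)=g$ in a ball of radius $2$ of $\R^{n+1}$. Suppose that $|x|$, $1/F$, $\|u\|_{\mathrm C^4}$, $\|\mu\|_{\mathrm C^{l+1}}$ and $\|g\|_{\mathrm C^l}$ are at most $C_0$, and that $|u_{x_2}|\le C_0|x_2|$. Then $\|u\|_{H^l}\le C(n,l,C_0)$ on the concentric unit ball.
\end{lemma}

\begin{proof}
We bound $\|u\|_{H^j}+\|x_2D^{j+1}u\|_{L^2}$ on interior balls by induction on $j\le l$. The case $j=3$ is given, so let $j\ge4$. The equation has the form $G:D^2u=b(x,y,Du)$. For $|\alpha|=j$ the function $\varphi=\partial^\alpha u$ satisfies
\[
G:D^2\varphi+\sum_i\alpha_i\,(\partial_iG):D^2\partial^{\alpha-e_i}u+B\cdot D\varphi=\mathcal R,
\]
where $B$ is bounded in $\mathrm C^1$. Up to bounded coefficients, $\mathcal R$ is a sum of products of derivatives of $Du$, of orders at most $j-1$ and of total order at most $j+1$. If one factor has order $j-1$, the others are bounded. The remaining products are locally bounded in $L^2$, by the Gagliardo--Nirenberg inequalities and the bounds in $\mathrm C^4$ and $H^{j-1}$.

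Let $Q=\sum_{|\alpha|=j}G(D\partial^\alpha u,D\partial^\alpha u)$. We have $G=\Sigma\Sigma^T$, where $\Sigma$ consists of the first $n+1$ rows of the orthogonal projection of $\R^{2n+1}$ onto $(N,\mu)^\perp$. Therefore the sum over $i$ is $O(Q^{1/2})$. Let $\chi\geq0$ be a smooth cutoff, so that $|D\chi|^2\lesssim\chi$. Multiplying by $\chi^2\varphi$ and integrating by parts gives
\[
\int\chi^2Q\lesssim1+\int\chi|D^ju|^2 .
\]
The field $V=Ge_2$ satisfies $|V\varphi|\le Q^{1/2}$. Also $Vx_2=1-u_{x_2}^2/F^2\ge c$, because $F^2\ge u_{x_2}^2+x_2^2$. Hence
\[
c\int\chi\varphi^2\le-\int x_2\dv(\chi\varphi^2V)\lesssim\|x_2\varphi\|_{L^2(\operatorname{supp}\chi)}\Big(\int\chi^2Q+\int\chi\varphi^2\Big)^{1/2}.
\]
The first factor is bounded by induction. The two inequalities then bound $\int\chi|D^ju|^2$ and $\int\chi^2Q$. Since $Q\gtrsim x_2^2|D^{j+1}u|^2$, the induction is complete.
\end{proof}

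\section{The Smoothing of the Cone}\label{S:U}

The following result is \cite[Theorem 1.2]{GV}, after division of the solution by $2$.

\begin{theorem}[Giovannardi--Verzellesi]
For $n\ge2$ there is a symmetric $U\in\mathrm C^\infty(\R^n)$ such that
\[
\M(U)=\dv\frac{\nabla U}{\sqrt{|\nabla U|^2+|x|^2}}=0,\qquad \partial_1U\ge\frac12 .
\]
\end{theorem}

We fix such a $U$. On functions of $x$ alone, $r\M$ equals $P_0:=\Delta-r^{-1}\partial_r$ up to cubic terms. The symmetric spherical harmonics have degrees $1,3,5,\dots$ The first one, $\theta_1$, gives the solutions $r^\beta\theta_1$ and $r^{3-n-\beta}\theta_1$ of $P_0$, where
\[
\beta(\beta+n-3)=n-1,\qquad 1<\beta\le\tfrac12(1+\sqrt5).
\]
All the other homogeneous symmetric solutions have degree above $3$ or below $-n$.

\begin{lemma}\label{L:U}
There is $c_*\in\R$ such that $|\nabla^i(U-c_*r^\beta\theta_1)|\lesssim r^{\beta-1/2-i}$ for $r\ge1$ and all $i$.
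\end{lemma}

\begin{proof}
The functions $U_s(x)=s^{-2}U(sx)$ also solve the equation. We use the comparison principle, which holds because the integrand $\sqrt{|p|^2+|x|^2}$ is strictly convex in $p$ for $x\ne0$.

{\sf Step 1.} Let $\kappa(s)$ be the infimum of $U_s/x_1^2$ on the half sphere $\{r=1,\,x_1>0\}$. We claim that $\kappa(s)\to0$ as $s\to\infty$. For $\kappa\geq0$ we have $\M(\kappa x_1^2)=2\kappa|x'|^2/F^3\ge0$. So $\kappa(s)$ is also the infimum on the half ball, and it decreases to a limit $\kappa$ with $U\ge\kappa x_1^2$ in $\{x_1>0\}$.

Suppose $\kappa>0$. On $\{1/2\le r\le3/2,\ x_1\ge0\}$ consider
\[
\varphi=x_1\big(2-e^{-C_1|x'|^2}-8(r-1)^2\big).
\]
It is nonpositive on the boundary, and at least $x_1^2$ for $r=1$. If $C_1$ is large, the linearization of $\M$ at $\kappa x_1^2$, applied to $\varphi$, is positive on $\{x'=0\}$. Thus $\kappa x_1^2+c_1\varphi$ is a subsolution for small $c_1>0$. It follows that $\kappa(s)\ge\kappa+c_1$ for all $s$, a contradiction.

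{\sf Step 2.} We show that $U_s\to0$ smoothly on compact subsets of $\R^n\setminus\{0\}$. Over this set the subgraph of $U_s$ is calibrated, and minimizes the perimeter of the Riemannian metric $r^{2/n}(dx^2+r^{-2}dt^2)$. We use the classical compactness and regularity theory \cite{SiB}. Along a subsequence the subgraphs converge to a minimizing generalized subgraph $A$, and the boundaries converge locally in the Hausdorff sense. Over $\{x_1>0\}$ the set $A$ contains $\{t<0\}$.

Suppose that $\partial A$ misses $H=\{t=0,\,x_1>0\}$. Then, along the subsequence, $U_s$ has a positive lower bound on a small closed ball $B\subset\{x_1>0,\ r>1\}$. Take a bounded smooth domain $O$ with $B\subset O\subset\{x_1>0,\ r>1/2\}$, which coincides with the half space near $\{r=1\}$. Solve $P_0\varphi=c_2$ in $O\setminus B$, with $\varphi=1$ on $\partial B$ and $\varphi=0$ on $\partial O$. For small $c_2>0$, Hopf's lemma shows that $\varphi/x_1$ has a positive lower bound on the unit half sphere. A small multiple of $\varphi$ is a subsolution of $\M$ lying below $U_s$. This contradicts Step 1.

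So $\partial A$ touches the minimal hypersurface $H$. A touching point is regular, since its tangent cones lie in a half space. By the strong maximum principle and oddness, $A=\{t<0\}$. The regularity theorem then gives smooth convergence.

{\sf Step 3.} Let $a(r)=\int_{\mathbb S^{n-1}}U(r\theta)\theta_1\,d\theta>0$. By Step 2, $a=o(r^2)$, and the linear equation $\dv(\nabla U/F)=0$ has uniformly smooth and elliptic coefficients on large rescaled annuli. Harnack's inequality in $\{x_1>0\}$, monotonicity in $x_1$ and interior estimates give $|\nabla^iU|\lesssim a(r)r^{-i}$. Hence $|\nabla^iP_0U|\lesssim(a/r^2)^3r^{-i}$, and
\[
r^2a''+(n-2)ra'=(n-1+o(1))\,a .
\]
By ODE comparison, $a=O(r^{\beta'})$ for every $\beta'>\beta$. Since $\beta<7/4$, we obtain $|\nabla^iP_0U|\lesssim r^{\beta-5/2-i}$. The only degree of a homogeneous symmetric solution in $[\beta-1/2,2]$ is $\beta$, so separation of variables concludes the proof.
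\end{proof}

Let $\mathcal L_U$ be the linearization of $\M$ at $U$, acting on functions of $x$.

\begin{lemma}\label{L:bar}
Let $0<\gamma<\beta$. There is a continuous function $\Phi\asymp(1+r)^\gamma$ on $\{x_1\ge0\}$ which is locally the minimum of at most two smooth functions $\Phi_j$ with
\[
|\nabla^i\Phi_j|\lesssim(1+r)^{\gamma-i}\quad(i\le2),\qquad-\mathcal L_U\Phi_j\gtrsim(1+r)^{\gamma-3}.
\]
The constants may depend on $\gamma$.
\end{lemma}

\begin{proof}
For $b\in\{\gamma,-1/2\}$ the number $\lambda=b(b+n-3)$ is less than $n-1$. With $\Theta=c_0+\theta_1-c_1\theta_1^2$ we have
\[
r^{2-b}P_0(r^b\Theta)=-(n-1-\lambda)\theta_1-2c_1+c_1(2n-\lambda)\theta_1^2+c_0\lambda .
\]
If $0<c_0\ll c_1\ll1$, this is negative and $\Theta$ is positive on the closed half sphere. By Lemma~\ref{L:U}, $-\mathcal L_U(r^b\Theta)\gtrsim r^{b-3}$ for $r\ge r_0$, with $r_0$ large.

Choose $C_1$ so that $C_1r^{-1/2}\Theta>2$ for $r=r_0$. Then choose $r_1>r_0$ so that this function is less than $1/4$ for $r=r_1$. Since $\partial_1U\ge1/2$, the coefficient of $\partial_2^2$ in $\mathcal L_U$ is positive. Thus $\mathcal L_Ue^{C_2x_2}>0$ on $\bar B_{r_1}$ for large $C_2$. For small $c_2>0$ set
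\[
\Phi_1=1-c_2e^{C_2x_2},\qquad\Phi_2=(C_1r^{-1/2}+c_2r^\gamma)\Theta .
\]
Take $\Phi=\Phi_1$ for $r\le r_0$, $\Phi=\Phi_2$ for $r\ge r_1$, and the minimum of the two in between.
\end{proof}

\section{Solutions Vanishing on the Axis in Lagrangian Parameterisation}\label{S:lag}

\subsection{The linear equation}
The linearization of $r\M$ at $u=0$ acts on the frequency $k\in\R$ of the last variable as
\[
P_k=\Delta-r^{-1}\partial_r-k^2|\theta'|^2 .
\]
Fix $M=2\sqrt{n+1}$ and $m=200(n+1)$. Define a length $\ell_k(x)$ and weighted norms by
\begin{gather*}
\ell_k^{-2}=r^{-2}+|k|r^{-1}+k^2|\theta'|^2,\qquad
\|g\|_k^2=\int\Big|\frac{\ell_k}{r^2}\,e^{-M\sqrt{|k|r}}g\Big|^2\frac{dx}{r^n},\\
\|g\|_{\Y_k}=\sum_{i\le m}\|\ell_k^i\nabla^ig\|_k,\qquad
\|v\|_{\X_k}=\sum_{i\le m+2}\|\ell_k^{i-2}\nabla^iv\|_k .
\end{gather*}
We have $|\nabla\ell_k|\lesssim1$. On a ball of radius $c\ell_k$ all the weights are comparable to constants, and $\ell_k^2P_k$ rescales to a uniformly elliptic operator with uniformly smooth coefficients. Finiteness of $\|v\|_{\X_k}$ forces $v=O(r^3)$ at the origin, and so excludes the mode $r^\beta\theta_1$.

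\begin{lemma}\label{L:lin}
On symmetric functions on $\R^n\setminus\{0\}$, the operator $P_k$ has a real linear right inverse $\mathcal G_k=\mathcal G_{-k}$ with $\|\mathcal G_kg\|_{\X_k}\lesssim\|g\|_{\Y_k}$, uniformly in $k\in\R$.
\end{lemma}

\begin{proof}
By scaling it suffices to consider $k=1$ and $k=0$. We begin with $k=1$.

{\sf Step 1: Conjugation.} Put $\tau=\log r$ and
\[
A(\tau)=-\Delta_{\mathbb S^{n-1}}+e^{2\tau}|\theta'|^2+\tfrac14(n-3)^2,\qquad\kappa(\tau)=\tfrac12(n+3)+\tfrac12Me^{\tau/2}.
\]
If $v=r^3e^{M\sqrt r}V$, then $P_1v=re^{M\sqrt r}\,\mathcal PV$, where $\mathcal P=(\partial_\tau+\kappa)^2-A$. Let $\lambda_1<\lambda_2\leq\dots$ be the eigenvalues of $A(\tau)$ on symmetric functions. Then
\begin{equation}\label{E:gap}
\begin{aligned}
(\lambda_1,\kappa^2,\lambda_2)-\tfrac14(n-3)^2(1,1,1)&\to(n-1,\ 3n,\ 3n+3)&&\text{as }\tau\to-\infty,\\
e^{-\tau}(\lambda_1,\kappa^2,\lambda_2)&\to(n-1,\ n+1,\ n+3)&&\text{as }\tau\to+\infty .
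\end{aligned}
\end{equation}
The second line is the harmonic approximation \cite{BSi} at the two wells $\theta=\pm e_1$. Indeed $n-1$ and $n+3$ are the first two eigenvalues of $-\Delta+|\xi|^2$ on radial functions in $\R^{n-1}$, and oddness selects one combination of the two wells.

Let $\mathcal H$ be the Hilbert space of symmetric functions with squared norm
\[
\int\big(\|V_\tau\|^2+\langle AV,V\rangle\big)\,d\tau .
\]
Since $\lambda_1\asymp\kappa^2\asymp1+r$, this dominates $\iint(r/\ell_1)^2V^2\,d\theta\,d\tau$, and $\mathcal P:\mathcal H\to\mathcal H^*$ is bounded. It suffices to prove that $\mathcal P$ is onto. A bounded right inverse then gives $\|\ell_1^{-2}v\|_1\lesssim\|g\|_1$, and interior estimates on balls of radius $c\ell_1$ control the derivatives.

{\sf Step 2: The adjoint has closed range.} Freeze the coefficients of $\mathcal P^*=(\partial_\tau-\kappa)^2-A$ at a point $\tau_0$ with $|\tau_0|$ large. By \eqref{E:gap},
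\[
|(i\xi-\kappa)^2-\lambda_j|\ge c(\xi^2+\lambda_j)\qquad\text{for all $\xi\in\R$ and all $j$}.
\]
So the frozen operator is uniformly invertible between the frozen spaces. The same argument settles the case $k=0$, where the coefficients are constant and given by the first line of \eqref{E:gap}.

Take a partition of unity in $\tau$ at the scale $C_1\lambda_1^{-1/2}$. The commutators with it cost $O(1/C_1)\|V\|_{\mathcal H}$, and we fix $C_1$ large. On the interval around $\tau_0$, the relative variations of $\kappa$ and of the form $A$ tend to zero as $|\tau_0|\to\infty$, and so does $\kappa'/\lambda_1$. Thus the frozen estimate applies on all but finitely many intervals. On those we use G\aa rding's inequality. Summing, for some $\tau_1$,
\[
\|V\|_{\mathcal H}\lesssim\|\mathcal P^*V\|_{\mathcal H^*}+\|V\|_{L^2(|\tau|\le\tau_1)} .
\]
The last term is compact, so it remains to show that $\mathcal P^*$ is injective.

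{\sf Step 3: Elements of the kernel have a sign.} Let $V\in\mathcal H$ be real with $\mathcal P^*V=0$. Then $w=r^{-n}e^{-M\sqrt r}V$ solves $P_1w=0$ in $\R^n\setminus\{0\}$, and $w=O(r^{-n})$ at the origin. We separate variables in $P_0w=|\theta'|^2w$ and iterate, gaining two powers of $r$ each time. This gives
\[
w=c_0r^{3-n-\beta}\theta_1+O(r^{4-n-\beta}),
\]
with the corresponding bound for the gradient. If $c_0=0$, it gives $w=O(r^\beta)$.

We may assume $c_0\ge0$. If $c_0>0$, then $w>0$ near the origin in $\{x_1>0\}$, since the remainder is odd in $x_1$. In either case the negative part of $w$ on $\{x_1>0\}$ is an admissible test function for $\dv(\nabla w/r)=|\theta'|^2w/r$. Hence $w\ge0$ in this half space.

{\sf Step 4: A positive solution cannot decay so fast.} For $x_1>0$ let
\[
s=\frac{|x'|^2}{2x_1},\qquad b=\frac{e^{-n}}{2n},\qquad\varphi=e^{2\sqrt{nx_1}}(e^{-s}-b).
\]
Where $\varphi>0$ the quantity $s$ is bounded, and as $x_1\to\infty$
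\[
x_1e^{-2\sqrt{nx_1}}P_1\varphi=e^{-s}+b(2s-n)+O(x_1^{-1/2}).
\]
The right side is positive for large $x_1$. For large $C_2$ consider $\Theta=(\varphi-C_2)_+$, extended by zero. Its support lies where $x_1$ is large, and $P_1\Theta$ is a nonzero nonnegative measure. Since $M>2\sqrt n$ we may integrate by parts, and we find $\int r^{-1}w\,P_1\Theta=0$. So $w$ vanishes somewhere in $\{x_1>0\}$, and $w=0$ by the strong maximum principle.
\end{proof}

\subsection{The nonlinear equation}
Let $L\ge1$. We consider functions $g=\sum_kg_k(x)e^{ik\s}$ on $B_2\times(\R/2L\mathbb Z)$, where $k\in\frac\pi L\mathbb Z$. With all integrals now restricted to $B_2$, set
\[
\|g\|_\Y=\sum_ke^{3M\sqrt{|k|}}\|g_k\|_{\Y_k},\qquad\|v\|_\X=\sum_ke^{3M\sqrt{|k|}}\|v_k\|_{\X_k}.
\]
No constant below depends on $L$. Multiplication by a smooth function of $\theta$ is bounded on both spaces. By the definition of $\ell_k$, the maps sending $v$ to
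\begin{equation}\label{E:list}
v/r^2,\quad\nabla v/r,\quad\nabla^2v,\quad v_\s/r,\quad\theta_i\nabla v_\s,\quad\theta_i\theta_jv_{\s\s}\qquad(i,j\ge2)
\end{equation}
are bounded from $\X$ to $\Y$. Since $r/(1+|k|)\lesssim\ell_k\le r$, Sobolev's inequality on annuli gives, for $i\le m-n$ and all $j$,
\begin{equation}\label{E:point}
r^i|\nabla^i\partial_\s^jg|\lesssim r\|g\|_\Y,\qquad r^i|\nabla^i\partial_\s^jv|\lesssim r^3\|v\|_\X .
\end{equation}

\begin{lemma}\label{L:alg}
The following estimates hold.
\begin{enumerate}
\item $\|fg\|_\Y\lesssim\|f\|_\Y\|g\|_\Y$.
\item $\|v(sx,\s)\|_\X\le s^2\|v\|_\X$ for $0<s\le1$.
\item If $v$ is radial in $x'$, then $\nabla_{x'}v=x'v^\flat$ with $\|v^\flat\|_\Y\lesssim\|v\|_\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $w_k=\exp((3-\sqrt r)M\sqrt{|k|})$. If $|j|\le|k|$, then
\[
w_{j+k}\le e^{-M\sqrt{|j|}/2}\,w_jw_k,\qquad\ell_{j+k}\lesssim(1+|j|)\ell_k .
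\]
On a ball of radius $cr$, rescaled to unit size, the $H^m$ norm of $w_jg_j$ is at most $C(1+|j|)^Ce^{3M\sqrt{|j|}}\|g_j\|_{\Y_j}$. The same bound holds on a rescaled ball of radius $c\ell_k$. Indeed, the derivatives of order at most $n$ are bounded pointwise, and the $L^2$ norms of the others decrease under the further rescaling. Now $H^m$ of the unit ball is an algebra. Summing over a covering with bounded overlap, we get
\[
\|f_kg_je^{i(j+k)\s}\|_\Y\lesssim(1+|j|)^Ce^{-M\sqrt{|j|}/2}\,\|f_ke^{ik\s}\|_\Y\,\|g_je^{ij\s}\|_\Y .
\]
The case $|k|\le|j|$ is the same, and we sum over $j$ and $k$.

(2) This follows from $s\ell_k(x)\le\ell_k(sx)\le\ell_k(x)$ and a change of variables.

(3) Where $|x'|\ge c\ell_k$, use $v^\flat=|x'|^{-2}x'\cdot\nabla_{x'}v$. On balls of radius comparable to $\ell_k$ centred on $\{x'=0\}$, use $v^\flat=\int_0^1s^{n-2}(\Delta_{x'}v)(x_1,sx',\s)\,ds$. The integrand has $H^m$ norm $O(s^{(n-3)/2})$ relative to that of $\Delta_{x'}v$, and this is integrable because $n\ge2$.
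\end{proof}

To a symmetric $v\in\X$ we associate the shift
\begin{equation}\label{E:S}
S=-\frac{\theta_1}r\Big(v+\int_0^1v(sx,\s)\,\frac{ds}{s^2}\Big),\qquad\text{so that}\qquad\partial_rS=-\frac{\theta_1}r\,\partial_rv .
\end{equation}
It is even in $x_1$, and $\|rS\|_\X\lesssim\|v\|_\X$ by Lemma~\ref{L:alg}(2). On $\{x'=0\}$ we have $\partial_1v+x_1\partial_1S=0$. This says that there the curves $\s=\mathrm{const}$ are horizontal, so that \eqref{E:par} is a Lagrangian parameterisation.

\begin{theorem}\label{T:outer}
For real symmetric $f$ with $\|f\|_\Y\le c$ there is a real symmetric $v$, depending continuously on $f$, with $\|v\|_\X\lesssim\|f\|_\Y$ and with the following property. If $S$ and $u$ are given by \eqref{E:S} and \eqref{E:par}, then
\[
rJ\M(u)=f,\qquad|\nabla v+x_1\nabla S|\lesssim|x'|\qquad\text{for }0<r<3/2 .
\]
\end{theorem}

\begin{proof}
We first claim that
\begin{equation}\label{E:Gamma}
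\Gamma/r=\sum_{j\ge2}\theta_j\Gamma^j,\qquad\|\Gamma^j\|_\Y\lesssim\|v\|_\X,
\end{equation}
with $\Gamma^j$ linear in $v$. For the last $n-1$ components $\Gamma'$ this follows from Lemma~\ref{L:alg}(3), applied to $v$ and to $rS$. By \eqref{E:S}, $\theta\cdot\Gamma=|\theta'|^2\partial_rv$. Therefore
\[
\Gamma_1=\theta_1\big(|\theta'|^2\partial_rv-\theta'\cdot\Gamma'\big)+|\theta'|^2\,\Gamma_1 .
\]
Since $\partial_rv/r$ and $\Gamma_1/r$ belong to $\Y$, the claim follows.

By \eqref{E:list} and Lemma~\ref{L:alg}(1), the quantities $J^{\pm1}-1$, $p/r$, $q/r$ and $r/F-1$ are analytic $\Y$-valued functions of $v$ near $0\in\X$. By \eqref{E:G} and \eqref{E:Gamma}, every term of $G^{x_i\s}$ contains a factor $\theta_j$ with $j\ge2$, and every term of $G^{\s\s}$ contains two such factors. Hence second derivatives enter \eqref{E:nondiv} only through the expressions \eqref{E:list} for $v$ and $rS$. It follows that $v\mapsto rJ\M(u)$ is an analytic map from a ball of $\X$ to $\Y$, which preserves symmetry. It has the form
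\[
(P_0+|\theta'|^2\partial_\s^2)v+\mathcal Q(v),
\]
with $\mathcal Q$ vanishing to second order at $0$.

Let $\chi(r)$ be a cutoff supported in $B_2$ and equal to $1$ on $B_{3/2}$. Let $\mathcal G$ act as $\mathcal G_k$ on the frequency $k$. By Lemma~\ref{L:lin}, the map $v\mapsto\mathcal G\big(\chi(f-\mathcal Q(v))\big)$ is a contraction of a small ball of real symmetric functions in $\X$. Its fixed point solves the equation. The bound on $\Gamma$ follows from \eqref{E:Gamma} and \eqref{E:point}.
\end{proof}

\section{Construction of the Minimizer}\label{S:proof}

We fix $\delta=1/200$ and a small $\eta>0$, depending only on $n$. We solve a regularized problem of period $2L$, and at the end we let $L\to\infty$. The constants do not depend on $\eta$ or $L$. The symbol $o(1)$ denotes a quantity that tends to zero with $\eta$, uniformly in $L$.

\subsection{The scales and the damping operator}
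On the circle $\mathbb T=\R/2L\mathbb Z$ define
\[
d(\s)=\eta\min\big\{(1+|\s|)^{-1},\ \operatorname{dist}(\s,K)+L^{-1}\big\},\qquad|\s|\le L .
\]
This function is positive and $\eta$-Lipschitz. Take a Whitney covering of $\mathbb T$, with bounded overlap, by intervals $I_j$ of centre $\s_j$ and radius $d_j=d(\s_j)$. Take a subordinate partition of unity of Gevrey class $3/2$, so that
\begin{equation}\label{E:gev}
|\chi_j^{(i)}|\le(C/d_j)^i\,i!^{3/2}\qquad\text{for all }i .
\end{equation}
Note that $\sum_jd_j^3\lesssim\int d^2\lesssim\eta^2$. Set
\[
\psi=\sum_jd_j^{-5}\chi_j,\qquad\rho=e^{-\psi},\qquad R=(r^2+\rho^2)^{1/2}.
\]
On $I_j$ we have $\psi=(1+O(\eta))d_j^{-5}$. Moreover $|\rho^{(i)}|\lesssim d^{-6i}\rho$. For fixed $c,C$, the function $d^{-C}\rho^c$ is $o(1)$ both in $L^\infty(\mathbb T)$ and in $L^1(\mathbb T)$.

Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. With $r_j=\exp(-d_j^{-5}/10)$, put
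\[
\xi=\sum_j\chi_j(\s)\zeta(r/r_j),\qquad W=\xi\,\rho^2U(x/\rho),\qquad f_0=-P_0\big(c_*\xi\rho^{2-\beta}r^\beta\theta_1\big).
\]
Then $\xi=1$ for $r\le\rho^{1/9}$ and $\xi=0$ for $r\ge\rho^{1/11}$. By Lemma~\ref{L:U},
\begin{equation}\label{E:W}
R^id^{6j}|\nabla^i\partial_\s^jW|\lesssim\rho^{2-\beta}R^\beta .
\end{equation}

Let $\omega(r)\in[0,1]$ be smooth, equal to $0$ for $r\le3/4$ and to $1$ for $r\ge7/8$. We use the regularization
\[
\mu=\varepsilon+\omega,\qquad\varepsilon=\min_{\mathbb T}\rho^{10}.
\]
The term $\omega$ makes the equation uniformly elliptic near $\{r=1\}$. Put
\[
\Lambda=(|x'|^2+\omega^2)^{1/2},\qquad m_j=\chi_j(\s)\,\Lambda r^{-3/2}\big(1-\zeta(\Lambda/d_j^{30})\big).
\]
Note that $\Lambda\lesssim r$. Let $\mathcal J_j$ be the product of a radial mollification in $x$ at the scale $d_j^{40}$ and of the Gaussian convolution in $\s$ with multiplier $\exp(-d_j^{14}k^2)$. For $z$ defined on $\bar B_1\times\mathbb T$, and extended by zero, we set
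\[
\Pi z=\sum_jd_j^{-13}\,m_j\,\mathcal J_j(m_jz).
\]
This operator preserves symmetry, and $\Pi z=0$ for $r\le d^{30}/4$.

Finally, let $\mathcal B$ be the closed unit ball in the space of symmetric $\mathrm C^4$ functions on $\bar B_1\times\mathbb T$ that vanish for $r=1$, with the norm
\[
\|z\|_*=\max_{i\le4}\ \sup\rho^{-\delta}R^{i-2}|D^iz| .
\]

\begin{lemma}\label{L:small}
For $z\in\mathcal B$ we have $\|f_0\|_\Y+\|r\Pi z\|_\Y=o(1)$.
\end{lemma}

\begin{proof}
The norm $|a|_{\mathcal A}=\sum_ke^{3M\sqrt{|k|}}|a_k|$ on functions of $\s$ is submultiplicative. If $a$ is supported in $I_j$ and obeys \eqref{E:gev}, then $|a_k|\lesssim L^{-1}\exp(-c(d_j|k|)^{2/3})$. Hence $|a|_{\mathcal A}\le\exp(Cd_j^{-2})$.

We have $|\psi^{(i)}|\le\psi\,(C/d)^ii!^{3/2}$. Fa\`a di Bruno's formula and a geometric majorant give
\[
|(\rho^{2-\beta})^{(i)}|\le\rho^{9(2-\beta)/10}(11C/d)^i\,i!^{3/2}.
\]
Since $9(2-\beta)/10>1/3$, it follows that $|\chi_j\rho^{2-\beta}|_{\mathcal A}\le\exp(-d_j^{-5}/3)$. Also
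\[
\|P_0(\zeta(r/r_j)r^\beta\theta_1)\|_{\Y_k}\lesssim r_j^{\beta-3}\le\exp(d_j^{-5}/5).
\]
So the $j$-th term of $f_0$ has norm $O(\exp(-cd_j^{-5}))$.

In the $j$-th term of $r\Pi z$, derivatives in $x$ cost a power of $d_j$, and the outer factor $\chi_j$ costs $\exp(Cd_j^{-2})$. The Gaussian contributes
\[
L^{-1}\sum_k\exp\big(3M\sqrt{|k|}-d_j^{14}k^2\big)\le\exp(Cd_j^{-14/3}).
\]
On the other hand $|z|\le\exp(-cd_j^{-5})$ over $I_j$. As $14/3<5$, this term also has norm $O(\exp(-cd_j^{-5}))$, with a smaller $c$. We conclude by summing over $j$.
\end{proof}

\subsection{The approximate solutions}
Given $z\in\mathcal B$, let $v,S$ be provided by Theorem~\ref{T:outer} for the source $f=f_0-r\Pi z$. Set
\[
\bar v=(1-\zeta(r/\rho))\,v+W,\qquad\bar S=(1-\zeta(r/\rho))\,S .
\]
By \eqref{E:point} and \eqref{E:W}, for $i\le m-n$,
\begin{equation}\label{E:vbar}
|D^i\bar v|\lesssim R^{2-i},\qquad|D^i\bar S|\le o(1)R^{2-i}.
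\end{equation}
From now on $y=\s+\bar S$ and $J=1+\bar S_\s$. For a function $\varphi(x,\s)$, let $\Nn(\varphi)=J\M_\mu(u)$, where $u(x,y)=\varphi(x,\s)$.

Consider $\varphi=\bar v+sz$ with $0\le s\le1$. Then $q=o(1)R$ and $p=\nabla W+o(1)R$. Thus $|x+qe_1|\gtrsim R$ if $r\ge\rho$. If $r\le\rho$, then $p_1\gtrsim R$, because $\partial_1U\ge1/2$. Hence
\begin{equation}\label{E:F}
|N|\asymp F\asymp R .
\end{equation}
We may therefore write, in the coordinates $(x,\s)$,
\[
\Nn(\bar v+z)-\Nn(\bar v)=\dv(A_zDz),\qquad A_z^{ab}=\int_0^1JF^{-1}G^{ab}\,ds .
\]
We define the error $h_z=\zeta(r)\big(\Nn(\bar v)+\Pi z\big)$ and study the equation
\begin{equation}\label{E:z}
-\dv(A_zDz)+\Pi z=\tau h_z,\qquad0\le\tau\le1 .
\end{equation}
For $\tau=1$ it implies that $\Nn(\bar v+z)=0$ in $\{r<1/2\}$.

\begin{lemma}\label{L:err}
For $z\in\mathcal B$ we have $|h_z|\lesssim d^{-6}(\rho/R)^{2-\beta}\,1_{\{r\le\rho^{1/11}\}}+\rho^{17}$.
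\end{lemma}

\begin{proof}
On the support of $h_z$ we have $\mu=\varepsilon$. Replacing $\mu$ by $0$ costs $O(\varepsilon^2R^{-3})=O(\rho^{17})$, so we assume $\mu=0$. Let $\M^x(W)$ be the mean curvature of $W$ computed with $\s$ frozen. It vanishes for $r\le\rho^{1/9}$.

The quantity $R\Nn(\varphi)$ is a smooth function of $x/R$ and of the normalized derivatives $R^{i-2}D^i\varphi$ and $R^{i-1}D^i\bar S$, $i=1,2$, as long as $F\gtrsim R$. The normalized derivatives of $\bar v-W$ and of $\bar S$ are $O(R)$. Put $b=(\rho/R)^{2-\beta}$. Those of $W$ are $O(b)$, and they are $O(d^{-6}Rb)$ when they involve $\s$.

If $r\le\rho$, then $b\asymp1$, $\Pi z=0$ and $R\Nn(\bar v)=R\M^x(W)+O(d^{-6}R)$. This proves the claim there.

If $r\ge\rho$, then $\bar v=v+W$, $\bar S=S$ and $r\Nn(v)=f_0-r\Pi z$. Hence
\[
r\big(\Nn(\bar v)+\Pi z\big)=f_0+r\Nn(v+W)-r\Nn(v)=f_0+r\M^x(W)+O(d^{-6}Rb).
\]
The middle expression vanishes for $r\ge\rho^{1/11}$. For $r\le\rho^{1/9}$ we have $f_0=\M^x(W)=0$. For $r\ge\rho^{1/9}$, Lemma~\ref{L:U} gives
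\[
f_0+r\M^x(W)=O\big(b(\rho/r)^{1/2}+b^2\big)=O(Rb).\qedhere
\]
\end{proof}

\subsection{A priori estimates}
Let $w=\rho^{-(2-\beta)-1/20}$. Integrals are taken over $B_1\times\mathbb T$.

\begin{lemma}\label{L:agmon}
Let $z\in\mathcal B$. Let $\varphi\in\mathrm C^2$ vanish for $r=1$ and solve $-\dv(A_zD\varphi)+\Pi\varphi=g$. Then
\[
\int w^2\varphi^2R^{-3/2}\lesssim\int w^2g^2R^{3/2}.
\]
\end{lemma}

\begin{proof}
Put $\phi=w\varphi$ and
\[
\mathcal E=\int A_zD\phi\cdot D\phi,\qquad
\mathcal I=\int\frac{\phi^2\Lambda^2}{d^{12}R^3},\qquad
\mathcal D=\int_{\{\Lambda\ge2d^{30}\}}\frac{\phi^2\Lambda^2}{d^{13}R^3}.
\]

{\sf Step 1: A Hardy inequality.} Let $u$ correspond to $\bar v+sz$, and work in the coordinates $(x,y)$. The field $V=(x+u_ye_1,\,-u_{x_1})$ has divergence $n$. It consists of the first $n+1$ components of $(x+u_ye_1,-\nabla u,0)$, which is orthogonal to $(N,\mu)$ and has length at most $F$. Therefore $|V\cdot D\phi|^2\le F^2G(D\phi,D\phi)$.

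Since $u_y=o(1)R$ and $\rho'=o(1)$, we have $V\cdot DR\le(1+o(1))R$. As $n\ge2$, this gives $\dv(R^{-3/2}V)\ge\frac14R^{-3/2}$. Multiply by $\phi^2$, integrate by parts, use \eqref{E:F} and average in $s$. We obtain
\begin{equation}\label{E:hardy}
\int\phi^2R^{-3/2}\lesssim\mathcal E .
\end{equation}
Where $\Lambda\le2d^{30}$ we have $d^{-12}\Lambda^2R^{-3}\lesssim d^3R^{-3/2}$. Hence
\begin{equation}\label{E:I}
\mathcal I\le\eta\mathcal D+o(1)\mathcal E .
\end{equation}

{\sf Step 2: The cost of the weight.} By Theorem~\ref{T:outer}, the vector $\Gamma$ of the pair $(\bar v+sz,\bar S)$ satisfies
\[
|\Gamma|\lesssim|x'|+\rho^\delta R+R\,1_{\{r\le\rho^{1/11}\}} .
\]
So \eqref{E:G} yields $A_z^{\s\s}\lesssim\Lambda^2R^{-3}+\rho^{2\delta}R^{-3/2}$. Since $|w'/w|\lesssim d^{-6}$, we get from \eqref{E:hardy}
\[
\int A_zD\varphi\cdot D(w^2\varphi)=\mathcal E-\int(w'/w)^2A_z^{\s\s}\phi^2\ge(1-o(1))\mathcal E-C\mathcal I .
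\]

{\sf Step 3: The damping.} Let $\varphi_j=m_j\varphi$, and take $L^2$ norms over $\R^n\times I_j$. Then
\[
2\int w^2\varphi_j\,\mathcal J_j\varphi_j\ge\|w\varphi_j\|^2-\|w(\varphi_j-\mathcal J_j\varphi_j)\|^2 .
\]
On $I_j$ the function $\log w$ is $Cd_j^{-6}$-Lipschitz, while the Gaussian has width $d_j^7$. Therefore
\[
\|w(\varphi_j-\mathcal J_j\varphi_j)\|\lesssim d_j^7\|w\partial_\s\varphi_j\|+d_j^{40}\|w\nabla\varphi_j\| .
\]
On the support of $m_j$ we have $r\asymp R$ and
\[
|m_j|+d_j|\partial_\s m_j|+d_j^{30}|\nabla m_j|\lesssim\Lambda R^{-3/2}.
\]
Moreover $A_z\gtrsim\Lambda^2R^{-3}I$, whence $\int w^2\Lambda^2R^{-3}|D\varphi|^2\lesssim\mathcal E+\mathcal I$. Multiplying by $d_j^{-13}$ and summing over $j$, we find
\[
\int w^2\varphi\,\Pi\varphi\ge c\mathcal D-C\eta\,\mathcal E-C\mathcal I .
\]

We add Steps 2 and 3 and use \eqref{E:I}. For small $\eta$ this gives $\mathcal E\le2\int wg\phi$. The lemma follows from \eqref{E:hardy} and the Cauchy--Schwarz inequality.
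\end{proof}

\begin{lemma}\label{L:apriori}
If $z\in\mathcal B$ solves \eqref{E:z} for some $\tau\in[0,1]$, then $\|z\|_*\le1/2$.
\end{lemma}

\begin{proof}
{\sf Step 1: Higher derivatives.} Let $m_0=100(n+1)$. We claim that
\begin{equation}\label{E:high}
|D^iz|\lesssim R^{2-i}\qquad\text{for }i\le m_0 .
\end{equation}
The function $u$ corresponding to $\bar v+z$ solves $J\M_\mu(u)=\Nn(\bar v)+\Pi z-\tau h_z$. Since $\mu>0$, it is of class $\mathrm C^{m_0+n+2}$ by Schauder theory \cite{GT}. It is even in $x_2$ and $|D^2u|\lesssim1$, so $|u_{x_2}|\lesssim|x_2|$.

Rescale a ball of radius $cR$ to unit size by a group dilation, under which $\mu$ scales as a length. By \eqref{E:vbar}, \eqref{E:F}, \eqref{E:point} and Lemma~\ref{L:small}, the hypotheses of Lemma~\ref{L:reg} hold with $l=m_0+n$ and a uniform $C_0$. Sobolev's inequality gives \eqref{E:high} in the interior. Near $\{r=1\}$ we have $\mu\ge1$, and we use boundary Schauder estimates instead.

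{\sf Step 2: Away from the axis.} By Lemma~\ref{L:err} and $2\beta-\frac52+n\ge\frac32$,
\[
\int w^2h_z^2R^{3/2}\lesssim\int_{\mathbb T}d^{-12}\rho^{\frac3{22}-\frac1{10}}\,d\s=o(1).
\]
So $\|wz\|_{L^2}\le1$ by Lemma~\ref{L:agmon}. Consider a point with $r\ge d^{40}$ and the ball of radius $cd^{40}$ around it, on which $\rho$ is comparable to a constant. We interpolate there between the $L^2$ bound and \eqref{E:high}. The exponent of the $L^2$ norm is $m_0/(m_0+\frac{n+1}2)>199/200$. Therefore
\begin{equation}\label{E:out}
|z|\le d^{-C}\rho^{2-\beta+1/25}\le\rho^{2-\beta+1/30}\qquad\text{for }r\ge d^{40}.
\end{equation}

{\sf Step 3: Near the axis.} In $\mathcal O=\{r<d^{40},\ x_1>0\}$ we have $\Pi z=0$. Take $\Phi$ from Lemma~\ref{L:bar} with $\gamma=\beta-\delta$, and set
\[
\Psi=\rho^{2+3\delta}\Phi(x/\rho)\asymp\rho^{2-\beta+4\delta}R^{\beta-\delta}.
\]
Define $\Psi_j$ from $\Phi_j$ in the same way. At the scale $R$, the matrix $RA_z$ is bounded in $\mathrm C^1$. In $\mathcal O$, its block in the variables $x$ is $o(1)$-close in $\mathrm C^1$ to the corresponding block for $\rho^2U(x/\rho)$ with $\s$ frozen. A derivative of $\Psi_j$ in $\s$ costs a factor $d^{-6}=o(1)/R$. Thus Lemma~\ref{L:bar} gives
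\[
-\dv(A_zD\Psi_j)\ge c\rho^{2-\beta+4\delta}R^{\beta-\delta-3}>|h_z| .
\]
The last inequality follows from Lemma~\ref{L:err}, because $4\delta<1/11$.

On $\partial\mathcal O$ we have $|z|\le\Psi$, by oddness, \eqref{E:out} and $4\delta<1/30$. Suppose that $\pm z/\Psi$ had a maximum $\lambda>1$ in $\mathcal O$. Then $\pm z-\lambda\Psi_j$ would have a local maximum there, for some $j$. But $\dv(A_zD(\pm z-\lambda\Psi_j))>0$, a contradiction. Hence $|z|\le\Psi$ in $\mathcal O$.

{\sf Step 4: Conclusion.} By Steps 2 and 3 and oddness, $|z|\lesssim\rho^{3\delta}R^2$ everywhere. We interpolate with \eqref{E:high} on balls of radius $c\min\{R,d^6\}$. This gives $|D^iz|\le d^{-C}\rho^{2\delta}R^{2-i}$ for $i\le4$, that is, $\|z\|_*=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
We fix $\eta$ so small that all the previous lemmas hold.

{\sf Step 1: Existence for fixed $L$.} The norm $\|\cdot\|_*$ is equivalent to the $\mathrm C^4$ norm. Write $\Nn(\varphi)=a(D\varphi):D^2\varphi+a_0(D\varphi)$, where we omit the dependence on $(x,\s)$ and $\bar S$. Then $\Nn(\bar v+z)-\Nn(\bar v)=\mathcal L_zz$, with
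\[
\mathcal L_z=a(D\bar v+Dz):D^2+\Big(\int_0^1(a':D^2\bar v+a_0')(D\bar v+sDz)\,ds\Big)\cdot D .
\]
Here primes denote derivatives in the gradient variable. Since $\varepsilon>0$, this operator is uniformly elliptic. It has no term of order zero and it preserves symmetry. Its coefficients are bounded in $\mathrm C^3$ and depend continuously on $z\in\mathcal B$. Let $\mathcal L_z^{-1}$ be its inverse with zero boundary values. By Schauder theory,
\[
\mathcal K_\tau(z)=\mathcal L_z^{-1}(\Pi z-\tau h_z)
\]
is a compact homotopy on $\mathcal B$. Its fixed points are the solutions of \eqref{E:z}, and none lies on $\partial\mathcal B$ by Lemma~\ref{L:apriori}.

We deform $\mathcal K_0$ further through the maps $z\mapsto\mathcal L_{sz}^{-1}\Pi z$, $0\le s\le1$. If $z$ is a fixed point and $s>0$, then $sz$ solves \eqref{E:z} with $\tau=0$. If $s=0$, then $-\dv(A_0Dz)+\Pi z=0$. In both cases $z=0$ by Lemma~\ref{L:agmon}. For $s=0$ the map is linear, so the Leray--Schauder degree is $\pm1$. Hence \eqref{E:z} has a solution $z\in\mathcal B$ for $\tau=1$.

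{\sf Step 2: The limit $L\to\infty$.} Let $u_L(x,y)$ be the function corresponding to $\bar v+z$. It solves $\M_\varepsilon(u_L)=0$ in $B_{1/2}\times\R$, and so it is smooth there. We have $\varepsilon\to0$ as $L\to\infty$. Uniformly in $L$,
\[
|D^iu_L|\lesssim R^{2-i}\quad(i\le4),\qquad|N|\asymp R,\qquad|u_L|\lesssim r^3+\rho^\delta,\qquad|y-\s|\lesssim r^2 .
\]
A subsequence converges in $\mathrm C^1_{\rm loc}$ to some $u\in\mathrm C^{1,1}$.

Near a point outside $\{0\}\times K$, the function $R$ has a positive lower bound independent of $L$. By Lemma~\ref{L:reg} the convergence is smooth there, so that $N\ne0$ and $\M(u)=0$. If $y_0\in K$ and $\s$ is near $y_0$, then for large $L$
\[
\rho(\s)\le\exp\big(-c(|\s-y_0|+L^{-1})^{-5}\big).
\]
Hence $u=O(|(x,y-y_0)|^3)$ at $(0,y_0)$. Lemma~\ref{L:red} now gives the theorem. \qed

\end{document}
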